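\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{prop}{Proposition}
\newtheorem*{thmCB*}{Theorem CB}
\newtheorem*{thmD*}{Theorem D}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand\X{{\mathfrak X}}
\newcommand\Z{{\mathbb Z}}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\ov{\overline}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\ssm{\smallsetminus}
\newcommand\HH{\mathrm{H}}
\newcommand\Fl{\mathrm{Fl}}
\DeclareMathOperator{\nega}{neg}

\begin{document}

\title[Amenable degeneracy loci via residues]
{Degeneracy locus formulas for amenable elements via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Tamvakis's Chern class formulas for the
symplectic and orthogonal degeneracy loci indexed by amenable signed
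permutations. One residue calculation evaluates the flagged theta and
eta polynomials at the torus fixed points, and the formulas are read
off from these values. In types B and C we obtain the theorem as it was
stated. In type D the stated formula fails for some amenable elements.
We prove that the flagged eta polynomial is always an explicit sum of
distinct Schubert classes, and so determine exactly when the formula holds.
\end{abstract}

\maketitle

\section{Introduction}

Two isotropic flags in a symplectic or orthogonal vector bundle
determine a degeneracy locus for each element of the Weyl group, and one
would like to express its class by Chern classes of the given bundles
\cite{FP}. For Grassmannian elements this is achieved by the theta and
eta polynomials of Buch, Kresch, and Tamvakis \cite{BKT1, BKT2} and their
double versions \cite{IM, TW, T1}. In \cite{T2}, Tamvakis introduced the
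larger class of {\em amenable} elements, together with flagged theta and
eta polynomials to represent their loci.

Formulas of this kind have been approached in two ways. The proof in
\cite{T2} begins with the Pfaffian formula of \cite{IMN} for the longest
element and follows it down the weak order by divided differences. This
takes a case analysis in each type, after which four lemmas on the
alternation of raising operator expressions produce the flagged form.
Anderson and Fulton \cite{AF1}, developing a method of Kazarian \cite{K},
push a product of Chern classes forward from a birational model of the
locus, and they too end with an alternation lemma. Models of this sort
can be singular, and their irreducibility takes some work already in the
Grassmannian case \cite{D}. The loci of \cite{AF1} are indexed by
triples, whose relation to amenable elements is left open in \cite{T2}.
See \cite[App.\ A]{T2} for objections to \cite{AF1}, which was revised
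after publication.

Our proof uses no divided differences, Pfaffians, alternation lemmas, or
birational models. We restrict the proposed formula to a torus fixed
point of the flag variety, where it becomes an integral of a rational
function. Nearly all the poles cancel, and what remains vanishes unless
the fixed point satisfies the expected rank conditions. By degree, the
formula is then a multiple of the Schubert class, and a leading
coefficient gives the multiple. The same calculation serves in types B,
C, and D. The correction terms in the eta polynomial have just one
effect on it: they cancel the residues at the origin.

The tools are familiar. Recognizing Schubert classes by their values at
fixed points is the method of Knutson and Tao \cite{KT}, and of Ikeda
and Naruse \cite{I, IN} for maximal isotropic Grassmannians. Raising
operators are treated as Laurent series in \cite{K, HIMN}, and iterated
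residues are converted to fixed point sums in \cite{BS, Z}. Rank
conditions of the form used here go back to \cite{AF1}. Our
combinatorial lemmas adapt arguments about vexillary permutations and
essential sets from \cite{M, F}; compare also \cite{L}.

In type D the rank conditions can define a reducible locus, and
{\em Theorem D of \cite{T2} is false as stated}. The amenable element
$(4,3,1,2)$ is a counterexample. We prove a corrected theorem, which
applies to every amenable element and contains every true case of the
original.

\medskip

We turn to the statements. Let $E$ be a vector bundle on a smooth complex
variety $\X$, either symplectic of rank $2n$ (type C), or orthogonal of
rank $2n+1$ (type B) or $2n$ (type D). Let $E_\bullet$ and $F_\bullet$ be
complete flags in $E$, indexed by rank, each stable under taking
orthogonal complements. In type D we require $\dim(E_n\cap F_n)$ to be
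even, and write $E'_n$ and $F'_n$ for the other maximal isotropic
subbundles containing $E_{n-1}$ and $F_{n-1}$. Cohomology has
coefficients in $\Z$ in type C, and in $\Z[\frac12]$ otherwise.

Let $w\neq 1$ belong to the Weyl group. In types B and C, let $k\geq 0$ be
minimal with $w_k>w_{k+1}$, where $w_0:=0$. In type D, let $k\geq 1$ be
minimal with $|w_k|>w_{k+1}$. The {\em tail} of $w$ is the word
$(w_{k+1},\ldots,w_n)$. Let $u_1<\cdots<u_N$ be its entries, where
$N=n-k$, and let $m$ be the number of negative ones. A {\em run} is a
maximal set of consecutive integers among the $u_j$, except that in type
D an entry $u_j=1$ forms a run by itself. Put
$\gamma_i:=\#\{h>i \mid w_h<w_i\}$, and for $1\leq j\leq N$ put
\begin{gather*}
\xi_j:=\#\{i>k \mid \gamma_i\geq j\}, \qquad
f_j:=\max\bigl(\{k\}\cup\{i>k \mid \gamma_i\geq j\}\bigr),\\
\la_j:=\mu_j+\xi_j+\#\{1\leq i\leq k \mid |w_i|>u_j\}.
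\end{gather*}
Here $\mu_j:=\max(-u_j,0)-\delta_j$, where $\delta_j:=1$ if the type is D
and $j\leq m$, and $\delta_j:=0$ otherwise. The sequence $\la$ is the
{\em shape} of $w$, and $|\la|=\ell(w)$.

An index $j\in[1,N]$ is {\em critical} if $u_j$ is the largest member of
its run, or if $j=\gamma_i$ for some $i>k$. Let $q(j)$ be the least
critical index which is at least $j$. Set $\beta(a):=a$ for $a>0$ and
$\beta(a):=a+1$ for $a<0$, and define
\[
g_j:=f_q+\beta(u_q)-\xi_q-k, \qquad \text{where } q=q(j).
\]
Let $F^{(j)}:=F_{n+g_j}$, with two exceptions: in type B take
$F^{(j)}:=F_{n+1+g_j}$ if $g_j\geq 0$, and in type D take $F^{(j)}:=F'_n$
if $u_j=1$. Write
\[
c_p(j):=c_p(E-E_{n-f_j}-F^{(j)}).
\]
The operator $R_{ij}$ adds $1$ to the $i$th term of a sequence and
subtracts $1$ from the $j$th. With
$D:=\{(i,j)\mid i<j,\ u_i+u_j<0\}$, expand
\[
R^D:=\prod_{1\leq i<j\leq N}(1-R_{ij})\prod_{(i,j)\in D}(1+R_{ij})^{-1}
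=\sum_R \kappa_R\,R
\]
as a sum over monomials $R$ in the $R_{ij}$. The {\em flagged theta
polynomial} is
\[
\Theta_w:=R^Dc_\la=\sum_R\kappa_R\prod_{j=1}^N c_{(R\la)_j}(j).
\]
The loci $\X_w$ and the amenable elements are defined in Sections
\ref{prelims} and \ref{amen}.

\begin{thmCB*}
If $w$ is amenable, then $[\X_w]=\Theta_w$ in type C, and
$[\X_w]=2^{-m}\Theta_w$ in type B.
\end{thmCB*}

In type D, let $m^*:=\#\{j\mid u_j\leq 1\}$ and
\[
\eps_j:=\begin{cases}
(-1)^j\,c_{f_j}(E_n/E_{n-f_j})\,c_{-g_j}(F_n/F_{n+g_j})
 & \text{if $j\leq m$ and $j$ is critical},\\
(-1)^j\,c_{f_j}(E'_n/E_{n-f_j}) & \text{if $u_j=1$},\\
0 & \text{otherwise}.
\end{cases}
\]
Put $\eps_j(R):=\eps_j$ if no factor of $R$ has $j$ as a subscript, and
$\eps_j(R):=0$ otherwise. The {\em flagged eta polynomial} is
\begin{equation}
\label{eta}
H_w:=2^{-m^*}\sum_R\kappa_R\prod_{j=1}^N
\bigl(c_{(R\la)_j}(j)+\eps_j(R)\bigr).
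\end{equation}
This is the class written $2^{-\ell(\mu)}R^D\star\wh{c}_\la$ in
\cite{T2}. Let
\[
P(w):=\{i>1 \mid 1<w_i<|w_h| \text{ for all } 1\leq h<i\}.
\]
For $S\subset P(w)$, form $w^S$ from $w$ by negating the entries in the
positions $S$, and also the first entry if $\#S$ is odd.

\begin{thmD*}
If $w$ is amenable of type D, then
\[
H_w=\sum_{S\subset P(w)}[\X_{w^S}].
\]
In particular, the formula $[\X_w]=H_w$ holds for all $\X$, $E_\bullet$,
$F_\bullet$ if and only if $P(w)=\emptyset$.
\end{thmD*}

The set $P(w)$ is empty, for example, when $w$ is Grassmannian or
$|w_1|\leq 2$. The hypothesis of properness made in \cite{T2} is not
needed in Theorem D.

Section \ref{prelims} recalls the standard facts that we use. Section
\ref{amen} extracts rank conditions from an amenable element, and Section
\ref{ro} contains the residue calculation. The theorems are deduced in
Section \ref{proofs}. Appendix \ref{dict} matches our notation with that
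of \cite{T2}, and Appendix \ref{cex} checks the counterexample by hand.
No result of \cite{T2} or \cite{AF1} is used in the proofs.

\section{Preliminaries}
\label{prelims}

\subsection{Signed permutations}
\label{sp}
Let $I:=\{\pm1,\ldots,\pm n\}$, and let $W_n$ be the group of permutations
$v$ of $I$ with $v(-i)=-v(i)$. We write $v=(v_1,\ldots,v_n)$, with bars
for minus signs, and let $\nega(v)$ count the negative entries. An
{\em inversion} of $v$ is a pair $1\leq i<j\leq n$ with $v_i>v_j$. Define
\[
\ell_D(v):=\#\{i<j\mid v_i>v_j\}+\#\{i<j\mid v_i+v_j<0\},
\qquad \ell_C:=\ell_D+\nega.
\]
In types B and C the Weyl group is $W:=W_n$, with length $\ell=\ell_C$.
In type D it is $W:=\{v\in W_n\mid \nega(v)\text{ is even}\}$, with
$\ell=\ell_D$. The length of $v$ in the symmetric group of $I$ is
$\ell_A(v)=\ell_C(v)+\ell_D(v)$.

For $0\leq p\leq n$ and $b\in\Z$, let
\[
r_v(p,b):=\#\{i>p\mid v_i\leq b\}.
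\]
In all types, $x\leq v$ will mean that $r_x\leq r_v$ everywhere. This is
the Bruhat order of $W_n$. It is graded by $\ell_C$, and it is induced by
the Bruhat order of the symmetric group of $I$. A cover in the latter
order transposes two increasing entries which have no intermediate value
in any position between them. See \cite[Secs.\ 2.1, 2.2, 8.1]{BB}.

\subsection{Schubert classes}
Take a symplectic or orthogonal vector space with basis $(e_a)_{a\in I}$,
supplemented by $e_0$ in type B, in which $e_a$ pairs nontrivially only
with $e_{-a}$. Order the basis by subscript, and let $F_s$ be the span of
its first $s$ vectors. Let $B$ be the stabilizer of $F_\bullet$ in the
symplectic or special orthogonal group, and $T\subset B$ the diagonal
torus. Denote the weight of $e_a$ by $y_a$, so that $y_{-a}=-y_a$ and
$y_0=0$.

Let $\Fl$ be the variety of isotropic flags $E_\bullet$, with
$\dim(E_n\cap F_n)$ even in type D. Its $T$-fixed points are indexed by
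$W$; at the point $v$ we have $E_{n-p}=\langle e_{v_i}\mid i>p\rangle$.
The closure $X_v$ of the $B$-orbit of this point has codimension
$\ell(v)$. In types B and C it is defined by the inequalities
$\dim(E_{n-p}\cap\langle e_a\mid a\leq b\rangle)\geq r_v(p,b)$.

We need three standard facts about the classes
$\sigma_v:=[X_v]\in\HH^*_T(\Fl)$; see \cite{AF2}. They are a basis of
$\HH_T^*(\Fl)$ over the polynomials in $y_1,\ldots,y_n$. The restriction
$\sigma_v|_x$ to a fixed point $x$ vanishes unless $x=v$ or
$\ell(x)>\ell(v)$. Finally, $\sigma_v|_v$ is the product of the weights
normal to the orbit, namely
\[
\prod_{i<j,\ v_i>v_j}(y_{v_i}-y_{v_j})
\prod_{i<j,\ v_i+v_j<0}(-y_{v_i}-y_{v_j}),
\]
multiplied by $\prod_{v_i<0}(-2y_{v_i})$ in type C and by
$\prod_{v_i<0}(-y_{v_i})$ in type B.

Order monomials lexicographically, with $y_n>\cdots>y_1$. For $a<c$, the
leading coefficient of $y_c-y_a$ is $2$ if $c=-a$, and $1$ otherwise.
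Hence $\sigma_v|_v$ has leading coefficient $2^{\nega(v)}$ in type C, and
$1$ in types B and D.

\begin{lemma}
\label{interp}
If $\alpha\in\HH_T^{2d}(\Fl)$ vanishes at every $v$ with $\ell(v)<d$,
then $\alpha=\sum_{\ell(v)=d}n_v\sigma_v$, where the constants $n_v$ are
determined by $\alpha|_v=n_v\,\sigma_v|_v$.
\end{lemma}
\begin{proof}
Write $\alpha=\sum n_v\sigma_v$, with $n_v$ a polynomial of degree
$d-\ell(v)$. If no element shorter than $v$ occurs in this sum, then
$\alpha|_v=n_v\,\sigma_v|_v$. Now use induction on $\ell(v)$.
\end{proof}

\subsection{Degeneracy loci}
\label{loci}
The pair $(E,F_\bullet)$ on $\X$ comes from a principal $B$-bundle. (In
type B one first tensors with $\det E$, which changes neither the loci
nor the Chern classes over $\Z[\frac12]$.) The flag $E_\bullet$ is a
section of the associated bundle with fiber $\Fl$, and $\X_v$ is the
scheme-theoretic preimage of the subbundle with fiber $X_v$. The section
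induces a ring homomorphism $\HH_T^*(\Fl)=\HH^*_B(\Fl)\to\HH^*(\X)$ which
respects the Chern classes of the $E_r$ and $F_s$. We write $[\X_v]$ for
the image of $\sigma_v$. It is the fundamental class of $\X_v$ whenever
$\X_v$ has pure codimension $\ell(v)$; see \cite{FP, G, AF2}. It is
therefore enough to prove our formulas in $\HH^*_T(\Fl)$.

\section{Amenable elements}
\label{amen}

\subsection{Definitions}
If $u_{j+1}=u_j+1$, let $\tau_j$ be the simple reflection which exchanges
the values $u_j$ and $u_{j+1}$. In type D we define $\tau_j$ only if
neither value is $\pm1$.

\begin{defn}[\cite{T2}]
\label{amendef}
An element $\wh{w}$ is {\em leading} if its code satisfies
$\wh\gamma_{k+1}\geq\cdots\geq\wh\gamma_n$. An element $w$ is
{\em amenable} if $w=\omega\wh{w}$, with $\wh{w}$ leading and
$\omega=\pi_1\cdots\pi_r$, where
\begin{enumerate}
\item each $\pi_h$ is a product of distinct reflections $\tau_j$ of
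$\wh{w}$, in increasing order of $j$;
\item each letter of $\pi_h$ occurs in $\pi_{h+1}$, for $h<r$;
\item the total number of letters is $\ell(\wh{w})-\ell(w)$.
\end{enumerate}
\end{defn}

In type D, \cite{T2} also asks that $\wh{w}$ be {\em proper} (see Appendix
\ref{cex}); we do not. Fix an amenable $w=\omega\wh{w}$. Since $\omega$
preserves each run and fixes the other entries, $w$ and $\wh{w}$ have the
same $k$ and the same $u_j$. All we shall use about the runs is that they
partition the tail entries into $\omega$-stable sets of consecutive
integers.

The last claim of the next lemma corresponds to one direction of the
description of vexillary permutations in \cite[Sec.\ 4]{T2}.

\begin{lemma}
\label{patterns}
The tail of $\wh{w}$ avoids the pattern $132$. Every inversion of $w$ is
an inversion of $\wh{w}$. The tail of $w$ avoids the pattern $2143$.
\end{lemma}
\begin{proof}
Suppose that $k<h<i<p$ and $\wh{w}_h<\wh{w}_p<\wh{w}_i$, with $h$ maximal
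for the given $i$ and $p$. The entries counted by $\wh\gamma_h$ all lie to
the right of position $i$, so $\wh\gamma_i>\wh\gamma_h$, a contradiction.

By (3), each letter of $\omega$, applied in turn to $\wh{w}$, destroys one
inversion and creates none. This gives the second claim.

Suppose that $k<i_1<i_2<i_3<i_4$ and $w_{i_2}<w_{i_1}<w_{i_4}<w_{i_3}$.
Then $(i_1,i_2)$ and $(i_3,i_4)$ are inversions at every stage. By the
first claim, $(i_2,i_4)$ is an inversion of $\wh{w}$. Let $\pi_h$ be the
factor which destroys it, and let $x:=\pi_{h+1}\cdots\pi_r\wh{w}$, so that
$x_{i_4}<x_{i_2}<x_{i_1}$. Write $x_{i_2}=u_j$. By (1), $\pi_h$ raises no
tail entry by more than one, and it raises $u_j$ if it contains $\tau_j$.
As the inversion is destroyed, $\tau_j$ does not occur in $\pi_h$. By (2),
$\pi_1\cdots\pi_h$ then preserves $\{u_1,\ldots,u_j\}$. Hence
$w_{i_4}\leq u_j<w_{i_1}$, a contradiction.
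\end{proof}

\subsection{Rank conditions}
Call the fibers of the map $j\mapsto q(j)$ {\em blocks}. On a block,
$f_j$ and $\xi_j$ are constant and the $u_j$ lie in one run. Let $M_j$ be
the $j$th smallest of the entries $w_i$ with $i>f_j$, and set
$b_j:=M_{q(j)}$. Then
\begin{equation}
\label{rk}
r_w(f_j,b_j)=q(j).
\end{equation}

\begin{lemma}
\label{flags}
\begin{enumerate}
\item[(a)] For $i>k$, we have $\gamma_i\geq j$ if and only if
$i\leq f_j$ and $w_i>M_j$.
\item[(b)] We have $u_j\leq M_j\leq\max(\omega u_1,\ldots,\omega u_j)$.
In particular, $M_j$ and $b_j$ lie in the run of $u_j$.
\item[(c)] We have $\beta(b_j)=g_j$ and $b_1\leq\cdots\leq b_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The `if' part is clear. Let $\gamma_i\geq j$. Then $i\leq f_j$ and
$w_{f_j}>M_j$. If $w_i<M_j$, then fewer than $j$ entries after position
$f_j$ are less than $w_i$, so $w_h<w_i$ for some $h$ with $i<h<f_j$. But
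then $(w_i,w_h,w_{f_j},M_j)$ has the pattern $2143$.

(b) The first inequality is clear. For $k<i\leq f_j$ we have
$\wh\gamma_i\geq\wh\gamma_{f_j}\geq\gamma_{f_j}\geq j$, so $\wh{w}_i>u_j$.
Thus $u_1,\ldots,u_j$ lie after position $f_j$ in $\wh{w}$, and
$\omega u_1,\ldots,\omega u_j$ do so in $w$.

(c) By (a), exactly $j+(f_j-k-\xi_j)$ tail entries are at most $M_j$.
With (b), this gives $M_j=u_j+f_j-k-\xi_j$, and hence $\beta(b_j)=g_j$.
Now let $q<q'$ be critical. If $u_{q'}$ ends its run, then
$M_q\leq u_{q'}\leq M_{q'}$ by (b). Otherwise $q'=\gamma_i$ for some
$i>k$. By (a), the $q'$ entries counted by $\gamma_i$ are precisely those
after position $f_{q'}$ which are at most $M_{q'}$. By (a) again, $M_q$ is
one of them.
\end{proof}

Put $w^+:=w$ in types B and C, and $w^+:=(|w_1|,w_2,\ldots,w_n)$ in type D.

\begin{lemma}
\label{bruhat}
If $v\in W_n$ satisfies $r_v(f_j,b_j)\geq j$ for all $j$, then $v\geq w^+$.
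\end{lemma}
\begin{proof}
Write $r:=r_{w^+}$. Suppose that $r_v(p,b)<r(p,b)$ for some $p\geq k$, and
choose such a pair with $j:=r(p,b)$ maximal. If $p>k$, then $w_p>b$, or
else $(p-1,b)$ would contradict maximality; so $\gamma_p\geq j$. In any
case $f_j\geq p$.

Similarly, $b+1$ does not occur after position $p$ in $w$. If $b+1$ is not
in the tail, then $u_j\leq b$ and Lemma \ref{flags}(b) give $b_j\leq b$.
If $b+1=w_i$ with $k<i\leq p$, then $\gamma_i$ is critical and at least
$j$. So $\gamma_i\geq q(j)$, and Lemma \ref{flags}(a) again gives
$b_j\leq b$. Thus $r_v(p,b)\geq r_v(f_j,b_j)\geq j$, a contradiction.

Now let $p<k$, and recall that $0<w^+_1<\cdots<w^+_k$. If $b<w^+_{p+1}$,
then $r(p,b)=r(k,b)\leq r_v(k,b)\leq r_v(p,b)$. If $w^+_{p+1}\leq b\leq n$,
count separately the entries in $[-b,b]$ and those below $-b$ to get
\[
r_v(p,b)\geq b-p+r_v(k,-b-1)\geq b-p+r(k,-b-1)=r(p,b).
\]
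The case $b>n$ is trivial.
\end{proof}

We record two numerical facts. Runs of opposite signs have disjoint
intervals of absolute values, so the sign of $u_i+u_j$ depends only on the
runs of $u_i$ and $u_j$. In particular,
\begin{equation}
\label{Dneg}
b_i+b_j<0\quad\text{for all }(i,j)\in D.
\end{equation}
Next, with $\rho_j:=\#\{i\mid (i,j)\in D\}$, we have
\begin{equation}
\label{expo}
\la_j+g_j-f_j-j+\rho_j=q(j)-j-\delta_j.
\end{equation}
Indeed, $g_j-f_j=\beta(u_j)+q(j)-j-\xi_j-k$, so the claim is that
$(\la_j-\xi_j-k)+\beta(u_j)-(j-\rho_j)=-\delta_j$. If $u_j<0$, the left
side is $(-u_j-\delta_j)+(u_j+1)-1$. If $u_j>0$, it is
\[
-\#\{1\leq i\leq k\mid |w_i|<u_j\}+u_j-\#\{i>k\mid |w_i|\leq u_j\}=0.
\]

\section{Raising operators}
\label{ro}

In types B and C, set $\Psi:=\Theta_w$ and $\eps_j:=0$. In type D, assume
throughout this section that $1$ is not in the tail of $w$, and set
$\Psi:=2^mH_w$. In all cases $\Psi\in\HH_T^{2\ell(w)}(\Fl)$ is the sum over
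$R$ in (\ref{eta}). For $v\in W$, let
\[
A_j=A_j(v):=\{v_i\mid i>f_j,\ v_i\leq b_j\}.
\]
As $f$ is weakly decreasing and $b$ is weakly increasing, we have
$A_1\subset\cdots\subset A_N$. Call $(a_1,\ldots,a_N)$ {\em admissible} if
the $a_j$ are distinct and $a_j\in A_j$. Given $a_1,\ldots,a_{j-1}$, put
\[
B_j:=\{c\in I\mid c>b_j\}\ssm
\bigl(\{v_i\mid i>f_j\}\cup\{-a_i\mid (i,j)\in D\}\bigr).
\]

\begin{prop}
\label{res}
For every $v\in W$ we have
\begin{equation}
\label{resformula}
\Psi|_v=\sum_{a\ \mathrm{admissible}}\ \prod_{j=1}^N
\frac{(-y_{a_j})^{q(j)-j-\delta_j}\prod_{c\in B_j}(y_c-y_{a_j})}
{\prod_{c\in A_j\ssm\{a_1,\ldots,a_j\}}(y_c-y_{a_j})}.
\end{equation}
\end{prop}
\begin{proof}
Restrict all classes to $v$, and treat $y_1,\ldots,y_n$ as generic complex
numbers of modulus less than $1$. By Lemma \ref{flags}(c), $F^{(j)}$ is
spanned by the $e_c$ with $c\leq b_j$, up to the weight zero vector $e_0$.
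So for $|z|\geq 1$,
\[
C_j(z):=\sum_p c_p(j)z^{-p}=
\frac{\prod_{c\in I,\ c>b_j}(1+y_c/z)}{\prod_{i>f_j}(1+y_{v_i}/z)}.
\]
There are $n-g_j$ factors in the numerator and $n-f_j$ in the denominator.
For $j\in K\subset[1,N]$, let
\[
\phi_j^K:=z_j^{\la_j-1}\,C_j(z_j)\prod_{i\in K,\ i<j}(1-z_i/z_j)
\prod_{i\in K,\ (i,j)\in D}(1+z_i/z_j)^{-1}.
\]
On coefficients of $\prod_j C_j(z_j)$, the operator $R_{ij}$ acts as
multiplication of the series by $z_i/z_j$. Expanding the product in
(\ref{eta}) therefore gives
\begin{equation}
\label{integral}
\Psi|_v=\sum_{K\subset[1,N]}\ \prod_{j\notin K}\eps_j\ \oint\,
\prod_{j\in K}\phi_j^K\,\frac{dz_j}{2\pi\sqrt{-1}},
\end{equation}
where $z_j$ runs over the circle $|z_j|=j$. (In types B and C only
$K=[1,N]$ contributes.)

We integrate over $z_1,z_2,\ldots$ in turn. We claim that step $j$ removes
the terms with $j\notin K$, and replaces the integral over $z_j$ by the sum
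of the residues at simple poles $z_j=-y_{a_j}$, for
$a_j\in A_j\ssm\{a_1,\ldots,a_{j-1}\}$.

Assume this for the earlier steps, so that $K\supset[1,j-1]$ and
$z_i=-y_{a_i}$ for $i<j$, and suppose that $j\in K$. The factor
$1-z_i/z_j=1+y_{a_i}/z_j$ cancels a factor of the denominator of $C_j$,
since $a_i\in A_j$. If $(i,j)\in D$, then $-a_i>b_j$ by (\ref{Dneg}), and
$-a_i$ is not an entry of $v$. So $1+z_i/z_j=1+y_{-a_i}/z_j$ cancels a
factor of the numerator of $C_j$ which is not otherwise cancelled.
Collecting the powers of $z_j$ by (\ref{expo}), we find that
\begin{equation}
\label{phi}
\phi_j^K=z_j^{\,q(j)-j-\delta_j}\,
\frac{\prod_{c\in B_j}(z_j+y_c)}
{\prod_{c\in A_j\ssm\{a_1,\ldots,a_{j-1}\}}(z_j+y_c)}.
\end{equation}
The factors $\phi_h^K$ with $h>j$ are holomorphic in the disc
$|z_j|\leq j$. Hence the poles in this disc are the claimed ones, except
for a simple pole at $z_j=0$ when $j$ is critical and $\delta_j=1$.
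Outside of this case $\eps_j=0$, and the claim follows.

In the remaining case the type is D and $j\leq m$. Since $\nega(v)$ is
even, we have $\prod_{c>0}y_c=\prod_{i=1}^n y_{v_i}$. Every pair $(i,j)$
with $i<j$ lies in $D$, and $(z_j-z_i)/(z_j+z_i)$ equals $-1$ at $z_j=0$.
From the definition of $\phi_j^K$, its residue at the origin is thus
\[
(-1)^{j-1}\frac{\prod_{c>b_j}y_c}{\prod_{i>f_j}y_{v_i}}
=(-1)^{j-1}\prod_{i=1}^{f_j}y_{v_i}\prod_{b_j<c<0}y_c=-\eps_j.
\]
Moreover, setting $z_j=0$ turns $\phi_h^K$ into $\phi_h^{K\ssm\{j\}}$ for
each $h>j$. So the residue at the origin cancels the term of
(\ref{integral}) indexed by $K\ssm\{j\}$. This proves the claim, and the
residues of (\ref{phi}) multiply to give (\ref{resformula}).
\end{proof}

\begin{cor}
\label{values}
Let $v\in W$.
\begin{enumerate}
\item[(a)] If $\Psi|_v\neq 0$, then $v\geq w^+$.
\item[(b)] Suppose that each $A_j(v)$ is obtained from $A_j(w)$ by negating
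some (possibly none) of its positive elements. Then $\Psi|_v$ has leading
coefficient $2^m$.
\end{enumerate}
\end{cor}
\begin{proof}
(a) If an admissible sequence exists, then $r_v(f_j,b_j)=\#A_j\geq j$ for
all $j$. Apply Lemma \ref{bruhat}.

(b) By (\ref{rk}) we have $\#A_j=q(j)$. So the admissible sequences arise
from any one of them by permuting terms within blocks. The product
\[
\Pi:=\prod_j(-y_{a_j})^{-\delta_j}\prod_{c\in B_j}(y_c-y_{a_j})
=\frac{\prod_j(-y_{a_j})^{-\delta_j}
\prod_{c>b_j,\ c\notin\{v_i\mid i>f_j\}}(y_c-y_{a_j})}
{\prod_{(i,j)\in D}(-y_{a_i}-y_{a_j})},
\]
where $c$ ranges in $I$, is unchanged by these permutations, because the
sign of $u_i+u_j$ depends only on the blocks of $i$ and $j$. The other
factors of (\ref{resformula}) contribute, for a block $[p,q]$, the sum of
\[
\prod_{p\leq j\leq q}(-y_{a_j})^{q-j}\Big/
\prod_{p\leq j<h\leq q}(y_{a_h}-y_{a_j})
\]
over all orderings of $a_p,\ldots,a_q$. This sum is $1$, by the Vandermonde
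determinant. Hence $\Psi|_v=\Pi$.

The leading coefficient of $\Pi$ has one factor $2$ for each $j$ with
$-a_j\in B_j$, that is, with $-a_j>b_j$, and all its other factors are $1$.
For $j\leq m$ the inequality holds, since $a_j\leq b_j<0$. These $a_j$
exhaust the negative tail entries of $w$. So for $j>m$ we have
$|a_j|\in A_j(w)$, and the inequality fails.
\end{proof}

\section{Proofs of the main theorems}
\label{proofs}

\subsection{Types C and B}
By Corollary \ref{values}(a), $\Theta_w$ vanishes at every $v\neq w$ with
$\ell(v)\leq\ell(w)$. Lemma \ref{interp} gives $\Theta_w=n_w\sigma_w$ for a
constant $n_w$. The leading coefficient of $\Theta_w|_w$ is $2^m$, by
Corollary \ref{values}(b). That of $\sigma_w|_w$ is $2^m$ in type C and $1$
in type B. This proves Theorem CB. \qed

\subsection{Type D}
Assume first that $1$ is not in the tail of $w$. Call a position $i$ a
{\em record} of $x\in W_n$ if $|x_i|<|x_h|$ for all $1\leq h<i$. Negating
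the entry at a record does not change $\ell_D$. Hence $w^+$ and all the
$w^S$ have the same $\ell_D$ as $w$.

Suppose that $v\in W$, $\ell_D(v)\leq\ell_D(w)$, and $H_w|_v\neq0$. By
Corollary \ref{values}(a), there is a saturated chain in $W_n$ from $w^+$
up to $v$. Each step raises $\ell_C$ by one and $\ell_A$ by at least one,
so it does not lower $\ell_D=\ell_A-\ell_C$. Each step must therefore raise
$\ell_A$ by exactly one, and is a cover in the symmetric group of $I$. The
only transpositions in $W_n$ are the $(i,-i)$. By the description of covers
in Section \ref{sp}, each step negates a positive entry at a record. The
records of $w^+$ with positive entries form the set $\{1\}\cup P(w)$. As
$\nega(v)$ is even, we conclude that $v=w^S$ for some $S\subset P(w)$.

Next let $i\in P(w)$. Then $i>k$, and the entry $-1$ lies to the right of
position $i$. If $k<h<i$ and $w_h<w_i$, then $w_h<-1$. Since $\omega$
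preserves signs and fixes $-1$, the tail of $\wh{w}$ would contain the
$132$ pattern $(\wh{w}_h,\wh{w}_i,-1)$, contrary to Lemma \ref{patterns}.
So all tail entries less than $w_i$ lie to its right, and
$w_i=u_{\gamma_i+1}$. Whenever $i>f_j$ we have $\gamma_i<j$, and hence
$w_i\leq u_j\leq b_j$. It follows that every $w^S$ satisfies the hypothesis
of Corollary \ref{values}(b). Thus $H_w$ and $\sigma_{w^S}$ both have
leading coefficient $1$ at $w^S$, and Lemma \ref{interp} gives
$H_w=\sum_S\sigma_{w^S}$.

Now suppose that $u_j=1$ for some $j$. Replace $E_n$ and $F_n$ by $E'_n$ and
$F'_n$. This relabels $\X_v$ as $\X_{\iota(v)}$, where $\iota$ is
conjugation by the transposition $(1,-1)$. The element
$\iota(w)=\omega\,\iota(\wh{w})$ is amenable, and is obtained from $w$ by
negating $w_1$ and the entry $1$. Declare $\{-1\}$ to be a run of
$\iota(w)$ and keep the other runs of $w$, as the remark after Definition
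\ref{amendef} allows. Then $\la$, $D$, $f$, $g$, and the critical indices
are unchanged, except that $g_j=1$ becomes $g_j=0$. The expression
(\ref{eta}) for $\iota(w)$ and the new flags is therefore $H_w$ for the old
ones. Since $P(\iota(w))=P(w)$ and $\iota(w)^S=\iota(w^S)$, the formula
follows from the case already treated.

For the last assertion of Theorem D, take $\X=\Fl$, where the classes
$[\X_v]$ are linearly independent. \qed

\appendix

\section{Comparison with the notation of \cite{T2}}
\label{dict}

\subsection*{Shapes and flags}
The word $\sigma^-\sigma^+$ of \cite[Secs.\ 5.1, 6.1]{T2} is the product of
all the $\tau_j$ in increasing order of $j$. Hence Definition \ref{amendef}
includes all the amenable elements defined there. If $u_j$ and $u_{j+1}$
lie in one run, then $\la_j-\la_{j+1}$ equals $\xi_j-\xi_{j+1}+1$ for
$u_j<0$, and $\xi_j-\xi_{j+1}$ for $u_j>0$. So our critical indices, and
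our flags $f$ and $g$, agree with those of \cite{T2}. We have padded $\la$
with zeros to length $N$. This has no effect, since a monomial $R$ which
involves an index beyond the length of $\la$ makes some term of $R\la$
negative.

\subsection*{The operation $\star$}
In type D, let $m_0:=\ell(\mu)=\#\{j\mid u_j\leq-2\}$; this is the number
called $m$ in \cite{T2}. The product $R\star\wh{c}_\la$ of
\cite[Sec.\ 6.1]{T2} differs from
$\prod_jc_{(R\la)_j}(E-E_{n-f_j}-F_{n+g_j})$ in two ways.

First, for $j\leq m_0$, the class
$(-1)^jc_{f_j}(E_n/E_{n-f_j})c_{-g_j}(F_n/F_{n+g_j})$ is added to the $j$th
factor if $g_j=f_j-(R\la)_j<0$ and $j$ occurs in no factor of $R$ whose
subscripts are both at most $m_0$. The second condition forces
$(R\la)_j\geq\la_j$, with equality exactly when $R$ does not involve $j$.
By (\ref{expo}) we have $\la_j=f_j-g_j+q(j)-j$, and Lemma \ref{flags}(b)
gives $g_j<0$ for critical $j\leq m_0$. So the added term is $\eps_j(R)$.

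Second, suppose that $j=m_0+1$ and $u_j=\pm1$. With $p=(R\la)_j$, the $j$th
factor is replaced by
\[
c_p(E-E_{n-f_j}-F_{n+g_j})-\tfrac12c_p(E-E_{n-f_j}-F_n)=\tfrac12c_p(j).
\]
For $u_j=1$, this equality is the identity
$\frac1{1+y_1}-\frac12=\frac12\cdot\frac{1-y_1}{1+y_1}$. If $R$ does not
involve $j$, one adds $\pm\frac12c_{f_j}(E_n/E_{n-f_j})$, with the sign of
$w_1$. That sign is $(-1)^m$, so the added term is $\frac12\eps_j$.
Altogether, $2^{-m_0}R^D\star\wh{c}_\la$ is the class (\ref{eta}).

\subsection*{The loci in type D}
We give $\X_w$ the scheme structure of Section \ref{loci}, as a formula
compatible with pullback requires. It is the reduced structure used in
\cite{T2} when the section is transverse to the Schubert cells. The rank
conditions in \cite[Sec.\ 6.3]{T2} are written for the conjugate of $w$ by
the longest element, which is $w$ for even $n$ and $\iota(w)$ for odd $n$.
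We use $w$ for all $n$. With $\dim(E_n\cap F_n)$ even, this is the labeling
that matches the formula: for $w=(\ov2,\ov1,3,\ldots,n)$, the class
$H_w=\frac12c_1(E-E_n-F_n)$ is that of the divisor where
$E_n\cap F_n\neq0$.

\section{A counterexample in type D}
\label{cex}

In \cite{T2}, $w$ is called proper if $|w_1|\leq2$, or if $w_j=2$ implies
$j>2>w_{j-1}$. The element $w=(4,3,1,2)$ is proper, with $k=1$ and
$\gamma=(3,2,0,0)$, so it is amenable in the sense of \cite{T2}. We have
\[
\la=(2,2,1),\qquad f=(2,2,1),\qquad g=(1,2,3),\qquad D=\emptyset,
\]
and $P(w)=\{2\}$. Theorem D gives $H_w=[\X_w]+[\X_v]$, where
$v=(\ov4,\ov3,1,2)$.

Here is an independent check that $H_w\neq\sigma_w$. By definition,
\[
2H_w=\det\bigl(c_{\la_i+j-i}(i)\bigr)_{1\leq i,j\leq3}
+c_2(E_4/E_2)\det\bigl(c_{\la_i+j-i}(i)\bigr)_{2\leq i,j\leq3}.
\]
Restrict to $v$ and set $y_1=y_2=0$. Then $c(1)=c(2)=(1+y_3)(1+y_4)$, while
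$c_1(3)=y_3+y_4$ and $c_2(E_4/E_2)=y_3y_4$. Both matrices are triangular,
and $H_w|_v$ becomes $y_3^2y_4^2(y_3+y_4)\neq0$. But $\sigma_w|_v=0$,
because $v\neq w$ and both elements have length $5$.

The gap in \cite{T2} lies in its Lemma 13, which is used to reach every
leading element from a longest one through proper elements. The lemma fails
for $(4,3,\ov2,\ov1)$, whose only possible predecessor $(4,2,\ov3,\ov1)$ is
not proper.

\end{document}
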